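\documentclass[12pt]{article}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}

\title{Logarithmic Approximations for the\\ Telephone $k$-Multicast Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the telephone $k$-multicast problem, a message starts at the root of a graph, every informed vertex may call one neighbor per round, and any $k$ out of $t$ terminals must be informed as early as possible. Hathcock, Kortsarz and Ravi gave an additive $\tilde O(\sqrt k)$ approximation for directed graphs and an $\tilde O(t^{1/3})$ approximation for undirected graphs. For both cases, Kamali and Seyed-Javadi recently obtained ratio $O(k^\epsilon)$ in polynomial time and $O(\log^4 k)$ in quasi-polynomial time.

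For undirected graphs we give a deterministic polynomial time $O(\log k/\log\log k)$ approximation. This matches the best ratio known for informing all the terminals. For directed graphs we give a randomized quasi-polynomial time $O(\log k)$ approximation, which is optimal up to a constant factor unless NP has randomized quasi-polynomial time algorithms. In expected time $n^{O(\ell)}$, the same method finds a schedule of $O(\log k)\cdot\OPT+\tilde O(k^{1/\ell})$ rounds, where the coefficient of $\OPT$ does not depend on $\ell$. Both results come from rounding linear programs.
\end{abstract}

\section{Introduction}

We consider how fast one processor of a network can pass a message to many others. In the \emph{Telephone Model}~\cite{HHL88}, time proceeds in rounds. In each round an informed vertex may call one neighbor (one out-neighbor, in a digraph), and that neighbor becomes informed. The \textbf{Minimum Time Telephone Multicast} (MTM) problem asks for a shortest schedule that carries the message from a root $r$ to all of a set $S$ of terminals. We write $n$ for the number of vertices, $t=|S|$, and $\OPT$ for the optimal number of rounds.

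For undirected MTM, the polylogarithmic ratio of Ravi~\cite{Rav94} was improved to $O(\log t)$ in~\cite{BGNS00} and to $O(\log t/\log\log t)$ by Elkin and Kortsarz~\cite{EK06a}. The last ratio is still the best known. For directed MTM, Elkin and Kortsarz~\cite{EK06b} found schedules of $O(\log t)\cdot\OPT+O(\sqrt t)$ rounds, and ratio $(1-\epsilon)\ln t$ is NP-hard to achieve for every $\epsilon>0$ (\cite{Fra01,DS14}; see also~\cite{KS26}).

Hathcock, Kortsarz and Ravi~\cite{HKR26} studied the partial version, the \textbf{Minimum Time Telephone $k$-Multicast} problem ($k$-MTM).
\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
{\bf Input:} A graph or digraph $G=(V,E)$, a root $r$, terminals $S\subseteq V$, and an integer $k\le t$.

{\bf Required:} A shortest telephone schedule from $r$ after which at least $k$ terminals are informed.
\end{minipage}}\end{center}
In polynomial time, they obtained $\tilde O(\OPT)+\tilde O(\sqrt k)$ rounds in digraphs and ratio $\tilde O(t^{1/3})$ in undirected graphs. They also observed that, up to logarithmic factors, undirected $k$-MTM is at least as hard as undirected MTM and at most as hard as directed MTM.

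\paragraph{Later Work} The best previous bounds are due to Kamali and Seyed-Javadi~\cite{KS26}. For every $\ell\ge2$, their deterministic algorithm for directed $k$-MTM runs in time $n^{O(\ell)}$ and uses
\[
O(\ell^3\log k)\cdot(\OPT+k^{1/\ell})
\]
rounds. This gives ratio $O(k^\epsilon)$ in polynomial time and $O(\log^4k)$ in quasi-polynomial time, and nothing better was known for undirected $k$-MTM. For directed MTM they also derive a randomized $O(\log^2n)$ approximation in time $n^{O(\log n)}$ from the degree-bounded Steiner tree algorithm of Guo et al.~\cite{GKL22}.

\paragraph{Minimum Poise Trees} The \emph{poise} of a rooted tree is its height plus its maximum degree. The \textbf{Minimum Poise Steiner $k$-Tree} problem asks for a tree of least poise that is rooted at $r$ and contains $k$ terminals. If only the maximum degree is counted, we get the \textbf{Minimum Degree Steiner $k$-Tree} problem, studied by Kortsarz and Nutov~\cite{KN22}. To our knowledge, neither problem had a polynomial time polylogarithmic approximation, even in undirected graphs. Converting a tree of low poise into a schedule loses a factor, so our algorithms construct their schedules directly.

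\subsection{Our results}

Logarithms are to base $2$. We assume $k\ge16$, since for constant $k$ shortest paths to the $k$ nearest terminals give a constant ratio. We begin with digraphs.

\begin{theorem}\label{thm:dir}
Directed $k$-MTM admits randomized algorithms that always return a schedule of
\begin{enumerate}[(a)]
\item $O(\log k)\cdot\OPT+O(\ell\,k^{1/\ell}\log^3k)$ rounds, in expected time $n^{O(\ell)}$, for any integer $1\le\ell\le\log k/\log\log k$;
\item $O(\log k)\cdot\OPT$ rounds, in expected time $n^{O(\log^7k)}$.
\end{enumerate}
All hidden constants are absolute.
\end{theorem}

By the hardness result above, the ratio in (b) is optimal up to a constant factor, unless NP has randomized quasi-polynomial time algorithms. It improves both the $O(\log^4k)$ and the $O(\log^2n)$ ratio of~\cite{KS26}, with a larger exponent in the running time, and it is new already for $k=t$.

Part (a) removes the factor $\ell^3$ from the coefficient of $\OPT$ in~\cite{KS26}. For constant $\ell$ this changes only a constant, and the algorithm of~\cite{KS26} has the advantage of being deterministic. Whether digraphs admit a polylogarithmic ratio in polynomial time remains open. For undirected graphs we obtain such a ratio.

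\begin{theorem}\label{thm:undir}
In undirected graphs, $k$-MTM and Minimum Poise Steiner $k$-Tree admit deterministic polynomial time $O(\log k/\log\log k)$ approximations. More precisely, the schedule has $O(\lceil\log k/\log\OPT\rceil)\cdot\OPT$ rounds. Minimum Degree Steiner $k$-Tree admits a deterministic polynomial time $O(\log k)$ approximation.
\end{theorem}

This replaces the ratios $\tilde O(t^{1/3})$ and $O(k^\epsilon)$ by a sublogarithmic one. Any asymptotically better ratio would, for $k=t$, improve the bound of~\cite{EK06a} for MTM.

\subsection{Technical Overview}

\paragraph{Directed Graphs} We unfold the possible sequences of calls into a tree and place fractional weights on it. We require that, conditioned on any one call, each vertex is informed at most once in expectation below that call. Relaxations of this type are familiar from~\cite{BCG09,GKL22,BLR25}. They are usually rounded from the root downward, in the manner of Garg, Konjevod and Ravi~\cite{GKR00}. The errors of different levels then add up, and the depth of the tree enters the ratio.

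We round in order of \emph{weight} instead. Stage $j$ has a threshold $\omega_j$, which halves from one stage to the next. Once the total weight with which a vertex $v$ is informed before round $\tau$ reaches the threshold, we pool the calls of $v$ in round $\tau$ from all over the tree and sample $O(\log k)$ of them. From then on these calls do not depend on the branches they came from. We only need $v$ to be informed in time by \emph{some} branch. Each stage may lose half of the weight informing $v$, but the threshold halves too, so the depth of the tree does not multiply the number of calls.

When the input graph is itself a tree, Guo et al.~\cite{GKL22} obtain logarithmic degree violation for Group Steiner Tree by rescaling the fractional solution. Pooling is what lets us handle general digraphs, where many branches compete for one vertex. To keep the relaxation small, we use a height reduction with additive overhead, closely related to that of~\cite{KS26}.

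\paragraph{Undirected Graphs} As in the MTM algorithm of~\cite{EK06a}, we work in phases that each cost $O(\OPT)$ rounds and replace groups of vertices by single \emph{leaders}. As in~\cite{EK06b,HKR26}, a phase starts by greedily packing small trees. For $k<t$, the difficulty is that a leader may lie outside the optimal tree, so the optimum no longer certifies that enough leaders can be reached.

We use a fractional certificate instead. A flow relaxation gives each vertex $v$ a value $x_v$, the extent to which it is informed. It is the poise relaxation of~\cite{IRRS18} with degree bounds scaled by $x_v$, a scaling used on trees in~\cite{KN22,GKL22}. We maintain
\[
\sum_{\text{leaders }a}x_a\cdot(\text{number of terminals represented by }a)\ \ge\ k .
\]
Each group is led by its vertex of largest $x$-value, and one maximum weight bipartite matching decides which leftover leaders to keep. A phase then loses \emph{nothing} in this sum, while the least number of terminals represented by a leader other than $r$ grows by a factor of $\OPT$.

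\section{Preliminaries}

\paragraph{Schedules and Trees} When describing a schedule we only ensure that each informed vertex places at most one call per round. Redundant calls can be dropped, after which every round is a matching.

The calls of an optimal schedule form a tree rooted at $r$. We delete leaves until it has exactly $k$ terminals and all its leaves are terminals. We call the result $T^*$, and let $\tau^*(v)$ be the round in which $v$ is informed. The height of $T^*$ and the number of children of any vertex are at most $\OPT$, so $T^*$ has at most $k\cdot\OPT+1$ vertices. The informed set at most doubles in a round, so $\OPT\ge\log k$. The following fact is standard.

\begin{lemma}\label{lem:tree}
A rooted tree with height at most $D$ and at most $L$ leaves can be informed from its root in $D+L-1$ rounds.
\end{lemma}
\begin{proof}
Every vertex calls its children in consecutive rounds. If the proper ancestors of $u$ have $c_1,\dots,c_d$ children, then $u$ is informed by round $d+\sum_i(c_i-1)\le D+L-1$.
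\end{proof}

A \emph{call} is a triple $(u,v,\tau)$ with $uv\in E$ and a round $\tau\ge1$. A set of calls is \emph{causal} if, for each of its calls $(u,v,\tau)$, either $u=r$ or the set contains a call to $u$ in an earlier round. The set \emph{reaches} $r$ and every vertex that receives a call. The next lemma uses the usual heavy path argument.

\begin{lemma}\label{lem:stretch}
Suppose a causal set of calls in rounds $1,\dots,b$ reaches $k$ terminals, and each call is designated \emph{regular} or \emph{extra}. Suppose each vertex makes at most $\Lambda\ge1$ regular calls per round and at most $\Delta$ extra calls in total. Then $k$ terminals can be informed in $2\Lambda b+2\Delta\log k$ rounds, by a schedule computable in polynomial time.
\end{lemma}
\begin{proof}
For each reached $v\ne r$ keep one earliest call to $v$, and let $\tau(v)$ be its round. Put $\tau(r)=0$. By causality, the kept calls form a tree along which $\tau$ increases. Prune it so that it has $k$ terminals and at most $k$ leaves.

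Once informed, a vertex $u$ alternates between two queues. The first holds its regular children in order of $\tau$. The second holds its extra children in nonincreasing order of the number of leaves below them. A regular child $v$ waits at most $2\Lambda(\tau(v)-\tau(u))$ rounds, and so does the first extra child. These bounds add up to at most $2\Lambda b$ along a path. Any other extra child waits at most $2\Delta$ rounds and has at most half of the leaves below $u$. A path contains at most $\log k$ such children.
\end{proof}

\paragraph{Tail Bounds} Let $Z$ be a sum of independent random variables in $[0,1]$ with mean $\mu$, and let $M\ge\max\{\mu,1\}$. We use the Chernoff bounds
\begin{equation}\label{eq:chernoff}
\Pr[Z\le\mu/2]\le e^{-\mu/8},\qquad \Pr[Z\ge2M]\le\frac{\mu}{M}\,e^{-M/3}.
\end{equation}
For the second, apply $\Pr[Z\ge z]\le e^{-\mu}(e\mu/z)^z$ with $z=2M$. With $u=\mu/M\le1$, the bound equals $(u^2e^{2-u}/4)^M\le(ue/4)^M\le ue^{-M/3}$. We also use Cantelli's inequality: for every random variable $Z$ of finite variance and every $\lambda>0$,
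\[
\Pr[Z>\E Z-\lambda]\ge\frac{\lambda^2}{\lambda^2+\Var Z}.
\]

\section{The Pooled Rounding Algorithm}\label{sec:round}

This section defines the fractional solutions used for digraphs and shows how to round them. Section~\ref{sec:dir} shows how to find them.

\begin{definition}
A \emph{timed tree} with horizon $b$ is a finite rooted tree $\bT$ in which each node $p$ has a label $v(p)\in V$ and a time $\tau(p)\in\{0,\dots,b\}$. The root has label $r$ and time $0$. If $q$ is a child of $p$, then $v(p)v(q)\in E$ and $\tau(q)>\tau(p)$, and $q$ represents the call $(v(p),v(q),\tau(q))$. Labels may repeat. The subtree rooted at $p$ is denoted $\bT_p$.
\end{definition}

\begin{definition}
A \emph{fractional schedule} with parameters $(b,N,H)$ is a timed tree with horizon $b$ and node weights $y_p>0$, the root having weight $1$, such that:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item for every $p$ and $\tau$, the children of $p$ with time $\tau$ have total weight at most $y_p$;
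\item for every $p$ and $v$, the nodes of $\bT_p$ labelled $v$ have total weight at most $y_p$;
\item for every $p$, the nodes of $\bT_p$ have total weight at most $Ny_p$;
\item the nodes labelled by terminals have total weight at least $k$;
\item every path from the root has at most $H$ edges whose ends have different weights.
\end{enumerate}
A vertex $v$ is a \emph{relay} if every node $p$ labelled $v$ has children of total weight at most $y_p$.
\end{definition}

Fix a fractional schedule. Let $\alpha=2^m\ge2$ be a power of two with
\begin{equation}\label{eq:alpha}
\alpha\ge8\ln\bigl(64(b+1)N^2\alpha^{2H+2}\bigr),
\end{equation}
and set $J=(H+1)m$.

\begin{lemma}\label{lem:round}
In expected time polynomial in $N$, $b$, $\alpha$ and the input size, we can find a causal set of calls in rounds $1,\dots,b$ that reaches $k$ terminals. Every vertex makes at most $8\alpha$ of these calls per round, and every relay makes at most $8\alpha(J+1)$ of them in total.
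\end{lemma}

The algorithm maintains weights $x_p\ge0$, initially equal to $y_p$. A \emph{slot} is a pair $(v,\tau)$ with $v\in V$ and $1\le\tau\le b+1$. Its \emph{supply} is
\[
X(v,\tau)=\sum_{p:\ v(p)=v,\ \tau(p)<\tau}x_p .
\]
A node $q$ with parent $p$ \emph{belongs to} the slot $(v(p),\tau(q))$. Slots start \emph{closed}, and once \emph{opened} they stay open. A node is open if it is the root or belongs to an open slot. The \emph{anchor} $a(p)$ is the nearest open node among $p$ and its ancestors.

A terminal $s$ is \emph{secured} if the slot $(s,b+1)$ is open. Let $\kappa$ be $k$ minus the number of secured terminals, and let $W$ be the sum of $X(s,b+1)$ over the unsecured terminals $s$. Stage $j$ uses the threshold $\omega_j=2^{-j}/4$ and the granularity $g_j=\omega_j/\alpha=\omega_{j+m}$. The \emph{invariant for stage $j$} is:
\begin{enumerate}[label=(I\arabic*)]
\item open slots have supply at least $\omega_j$, and closed slots have supply at most $4\omega_j$;
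\item $\sum_px_p\le2^jN$;
\item $W\ge4\omega_j\kappa$.
\end{enumerate}
It holds initially for $j=0$, by (F2), (F3) and (F4). Procedure \texttt{Round} is given in Algorithm~\ref{alg:round}.

\begin{algorithm}[ht]
\caption{\texttt{Round}}\label{alg:round}
\Input{A fractional schedule $(\bT,y)$.}
\Output{A set of calls.}
\BlankLine
$x\gets y$, and all slots are closed.\;
\For{$j=0,\dots,J$}{
Open every closed slot with supply at least $\omega_j$. Let $O_j$ be the set of nodes belonging to these slots.\label{ln:open}\;
Independently for each $q\in O_j$, round $x_q$ to $g_j\lfloor x_q/g_j\rfloor$ or $g_j\lceil x_q/g_j\rceil$, preserving its expectation. Then set $x_p\gets x_qy_p/y_q$ for all $p$ with $a(p)=q$.\label{ln:sample}\;
Undo and repeat line~\ref{ln:sample} until the invariant for stage $j+1$ holds, and so do the following conditions:\newline
(R1) the nodes of each slot opened in this stage have total weight at most $8\omega_j$;\newline
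(R2) for each relay $v$, the nodes of $O_j$ whose parent is labelled $v$ have total weight at most $8\omega_j$.\;
}
\Return the calls represented by the non-root nodes of positive weight.\;
\end{algorithm}

\subsubsection*{Analysis}

Opening slots and rounding both preserve the identity
\begin{equation}\label{eq:anchor}
x_p=x_{a(p)}\cdot y_p/y_{a(p)}\qquad\text{for all }p.
\end{equation}
In particular, a closed node $q$ with parent $p$ has $x_q=x_py_q/y_p$. The weight of an open node is rounded once, in the stage that opens it, and is never altered later.

\begin{claim}\label{cl:accept}
In every stage, an execution of line~\ref{ln:sample} is accepted with probability at least $1/(4N)$.
\end{claim}
\begin{proof}
Consider stage $j$ just after line~\ref{ln:open}, and use primes for values after rounding. Open slots have supply at least $\omega_j$. Closed slots have supply less than $\omega_j$. Newly opened slots have supply at most $4\omega_j$. Condition (I3) still holds, because each newly secured terminal lowers $\kappa$ by $1$ and $W$ by at most $4\omega_j$.

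By~\eqref{eq:anchor}, $\E x'_p=x_p$ for every $p$. For any set $U$ of nodes,
\[
\sum_{p\in U}x'_p=\gamma+\sum_{q\in O_j}c_qx'_q,\qquad\text{where}\quad c_q=\sum_{p\in U:\ a(p)=q}\frac{y_p}{y_q}
\]
and $\gamma\ge0$ is not random. We always have $c_q\le N$, by (F3). We have $c_q\le1$ if all nodes of $U$ have the same label, by (F2), and also if $U\subseteq O_j$. After division by $Ng_j$, or by $g_j$ in the last two cases, the sum is a nonnegative constant plus independent variables in $[0,1]$. The constant can be split into pieces in $[0,1]$, so~\eqref{eq:chernoff} applies.

Put $Q=4(b+1)N\alpha^{2H+2}$. By (I2),
\[
\sum_{(v,\tau)}\frac{X(v,\tau)}{\omega_j}\le\frac{(b+1)2^jN}{\omega_j}=4^{j+1}(b+1)N\le Q .
\]
In particular, at most $Q$ slots are open. We go through the conditions in turn.

\emph{Condition (I1).} An open slot with supply $X$ has $X'<\omega_j/2$ with probability at most $e^{-\alpha/8}$. A closed slot has $X'>2\omega_j$ with probability at most $(X/\omega_j)e^{-\alpha/3}$, by~\eqref{eq:chernoff} with $M=\alpha$. Both bounds are at most $(X/\omega_j)e^{-\alpha/8}$. So (I1) fails for stage $j+1$ with probability at most $Qe^{-\alpha/8}$.

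\emph{Condition (I2).} Taking $M=2^j/g_j\ge\alpha$ shows that it fails with probability at most $e^{-\alpha/3}$.

\emph{Conditions (R1) and (R2).} The nodes of a newly opened slot $(v,\tau)$ were closed when the stage began. So by (F1) and~\eqref{eq:anchor}, their total weight before rounding is at most $X(v,\tau)\le4\omega_j$. For a relay $v$, the same bound holds for all nodes of $O_j$ with parent labelled $v$; here take $\tau$ to be the latest round for which $(v,\tau)$ was opened in this stage. There are at most $2Q$ such nonempty sets of nodes. Taking $M=4\alpha$, each violates its condition with probability at most $e^{-4\alpha/3}$.

Together, these failures have probability at most $4Qe^{-\alpha/8}$, which is at most $1/(4N)$ by~\eqref{eq:alpha}.

\emph{Condition (I3).} If $\kappa\le0$ it cannot fail. Otherwise $W\ge4\omega_j$, and it suffices that $W'\ge W/2$. Since $\Var x'_q\le g_jx_q$ and $c_q\le N$, we have $\Var W'\le Ng_jW$. Cantelli's inequality gives
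\[
\Pr[W'>W/2]\ge\frac1{1+4Ng_j/W}\ge\frac1{1+N/\alpha}\ge\frac1{2N}.
\]
Subtracting the probability of the other failures proves the claim.
\end{proof}

\begin{claim}\label{cl:finish}
At the end of Procedure \texttt{Round}, every slot with positive supply is open, and so is every node with positive weight.
\end{claim}
\begin{proof}
Let $d(p)\le H$ be the number of edges between the root and $p$ whose ends have different $y$-weights. We show by induction on $d\le H$ that, from the end of stage $dm$ onward, the nodes with $d(p)\le d$ have unchanging weights that are multiples of $g_{dm}$.

Once these weights are all multiples of $g_j$, they cannot change in stage $j$ or later. This is because the set of such nodes is closed under taking ancestors, and rounding does not move a multiple of the granularity. For $d=0$ the weights are initially $1$, a multiple of $g_0$.

For the inductive step, let $j=(d+1)m$ and $d(p)=d+1$. Let $q$ be the highest node with $d(q)=d+1$ on the path to $p$, and let $p_0$ be its parent. Consider the end of stage $j$.
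\begin{itemize}
\item Suppose $a(p)$ is $q$ or lies below $q$. Then $y_p=y_{a(p)}$, so $x_p=x_{a(p)}$. This is a multiple of $g_j$, since $a(p)$ was rounded in some stage $j'\le j$.
\item Otherwise $q$ is still closed. So at the start of stage $j$ we had $x_{p_0}\le X(v(p_0),\tau(q))<\omega_j=g_{dm}$. By induction, $x_{p_0}$ is $0$ and stays $0$. Since $a(p)=a(p_0)$, identity~\eqref{eq:anchor} gives $x_p=0$.
\end{itemize}
This completes the induction.

Thus all weights are final multiples of $g_{Hm}=\omega_J$ when stage $J$ begins, and that stage opens every remaining slot of positive supply. A closed node of positive weight would have a parent of positive weight. Its slot would then have positive supply, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Claim~\ref{cl:accept} bounds the expected running time. Let $(u,v,\tau)$ be a returned call. By Claim~\ref{cl:finish} the slot $(u,\tau)$ is open, so by (I1) it has positive supply. Hence some node of positive weight has label $u$ and time less than $\tau$. That node is the root or represents a returned call to $u$. So the set is causal.

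In the same way, (I1) shows that every secured terminal is reached. By Claim~\ref{cl:finish} we have $W=0$ at the end, so (I3) gives $\kappa\le0$. Thus at least $k$ terminals are secured.

Finally, a node of $O_j$ with positive weight has weight at least $g_j=\omega_j/\alpha$. By (R1), each slot therefore yields at most $8\alpha$ calls. By (R2), each relay makes at most $8\alpha$ calls for each of the $J+1$ stages.
\end{proof}

\section{Approximating the multicast time for directed graphs}\label{sec:dir}

If $\OPT\ge k$, then Lemma~\ref{lem:tree}, applied to a shortest path tree to the $k$ nearest terminals, gives at most $2\cdot\OPT$ rounds. We always include this schedule as a candidate. We also try every guess $b<k$ for $\OPT$, skip those whose linear program is infeasible, and return the shortest schedule found. So we may analyze the case $b=\OPT<k$.

Put $\ell_0=\lfloor\log k/\log\log k\rfloor$. All our fractional schedules will have $H\le2\ell_0$, while their horizon and $N$ will be $k^{O(1)}$. Let $\alpha$ be the least power of two that is at least $c\log k$, for a constant $c\ge2$. The right side of~\eqref{eq:alpha} is then $O(\log c\cdot\log k)$. So~\eqref{eq:alpha} holds for a large enough absolute constant $c$, and
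\begin{equation}\label{eq:params}
\alpha=O(\log k),\qquad J=O(\log k).
\end{equation}

\subsection{The additive guarantee}

Let $\ell\le\ell_0$, $L=\lfloor k^{1/\ell}\rfloor+1$ and $b'=b+\ell L$. We work in an auxiliary digraph $G'$. For each $v\in V$ it has a \emph{main copy}, also called $v$, and \emph{spare copies} $v^{ij}$ for $1\le i\le\ell$ and $1\le j<L$. There is an arc from each copy of $u$ to each copy of $v$ whenever $uv\in E$ or $u=v$. The root and the terminals of $G'$ are the main copies of those of $G$.

\begin{definition}
A \emph{layered tree} is a timed tree in $G'$, with horizon $b'$, built by the following rules. Hubs and ports are labelled by main copies.
\begin{itemize}
\item The root is a \emph{hub} of level $1$.
\item A hub of level $i$ may start any number of \emph{$(i,j)$-trunks}, for $1\le j<L$. Such a trunk is a path whose inner nodes have distinct labels of the form $w^{ij}$ and one child each. Its last node is a \emph{port} of level $i$.
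\item A hub or port of level $i<\ell$ may have any number of children that are hubs of level $i+1$.
\end{itemize}
\end{definition}

\begin{claim}\label{cl:layered}
There is a layered tree that contains $k$ terminals and has at most $N_0=(kb+1)\ell L$ nodes, in which all labels are distinct and siblings have distinct times.
\end{claim}
\begin{proof}
We cut $T^*$ into \emph{pieces}, so that a piece of level $i$ is a subtree with at most $k/L^{i-1}$ terminals. The only piece of level $1$ is $T^*$.

Scan a piece of level $i\le\ell$ from the bottom up. \emph{Mark} a vertex if its subtree in the piece, with the subtrees of previously marked vertices removed, has more than $k/L^i$ terminals. Fewer than $L$ vertices get marked. Delete the marked vertices and the top vertex of the piece. The remaining components have at most $k/L^i$ terminals each, and they become pieces of level $i+1$. As $L^\ell>k$, pieces of level $\ell+1$ contain no terminals, and we discard them.

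The top vertex $c$ of a piece of level $i$ becomes a hub with time $\tau^*(c)+(i-1)L$. Let $v\neq c$ be the $j$th marked vertex of the piece, and let $c=u_0,\dots,u_d=v$ be its path in $T^*$. The hub starts a trunk with labels $u_0^{ij},\dots,u_{d-1}^{ij},v$, in which the copy of $u_s$ has time $\tau^*(u_s)+(i-1)L+j$. The top vertex of a piece of level $i+1$ has its $T^*$-parent among the deleted vertices of level $i$. We attach its hub below the hub or port of that parent. Since $1\le j<L$, times increase along all edges and are at most $b'$.

Each vertex is deleted at most once, and the pieces of one level are disjoint. So all labels are distinct. They are copies of vertices of $T^*$, which bounds the size by $N_0$. Every terminal of $T^*$ is deleted at some level, so its main copy appears.

The trunks of a hub $c$ of level $i$ start at distinct times less than $\tau^*(c)+iL$. Every other child $c'$ of a hub or port of level $i$ has time $\tau^*(c')+iL$. These times are larger than the trunk starting times at the same node, and they are distinct because a vertex of $T^*$ makes one call per round.
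\end{proof}

\begin{claim}\label{cl:lp1}
In time $n^{O(\ell)}$ we can find a fractional schedule in $G'$ with parameters $(b',N_0+b',2\ell)$ in which every spare copy is a relay.
\end{claim}
\begin{proof}
Form the tree of all possible hubs and ports, leaving out the inner nodes of trunks. A hub $p$ of level $i$ has one port child for every index $j$, main label, and time in $(\tau(p),b']$. A hub or port $p$ of level $i<\ell$ has one hub child for every main out-neighbor of $v(p)$ and every time in $(\tau(p),b']$. This tree has depth less than $2\ell$ and $n^{O(\ell)}$ nodes.

Give each node $q$ a variable $y_q\ge0$, equal to $1$ at the root. For each port $q$ with index $j$ below a hub $p$ of level $i$, add variables for a flow of value $y_q$ from $(v(p),\tau(p))$ to $(v(q),\tau(q))$. This flow lives in the acyclic network whose inner vertices are the pairs $(w^{ij},\tau)$, and whose arcs follow arcs of $G'$ and strictly increase the time. Count the flow through $(w^{ij},\tau)$ as weight with label $w^{ij}$ and time $\tau$, located between $p$ and $q$. Count the flow on each first arc as the weight of a child of $p$.

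With these conventions, conditions (F1)--(F3) at all hubs and ports, with $N_0$ in place of $N$, are linear constraints. So is (F4). Claim~\ref{cl:layered} gives a $0/1$ solution, so we can compute a feasible solution in time $n^{O(\ell)}$. Delete the nodes of weight $0$; by (F2), their descendants have weight $0$ as well.

Decompose each flow into polynomially many paths. If a path repeats an inner label, remove the nodes after its first occurrence, up to and including the repetition. This keeps the times increasing, keeps the first arc, and increases no weight. Now work from the root down. Replace each port $q$ by one trunk for each of its flow paths $P$. All nodes of this trunk after the hub get weight $f_P$, the amount of flow on $P$. Below its port, place a copy of the subtree below $q$, scaled by $f_P/y_q$. The size grows by a polynomial factor per level. Condition (F4), and (F1)--(F3) at hubs and ports, are preserved.

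Consider an inner node of an $(i,j)$-trunk. It has one child, of the same weight. This gives (F1) and the relay property. The inner labels of the trunk are distinct, and they do not occur below its port, where only spare copies of higher levels appear. So (F2) follows from (F2) at the port. The trunk has at most $b'$ inner nodes, so (F3) holds with $N_0+b'$.

Finally, the weight can change only on entering a hub or a trunk, which gives (F5) with $H=2\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}(a)]
Apply Lemma~\ref{lem:round} to the fractional schedule of Claim~\ref{cl:lp1}. Project the calls to $G$, dropping those between copies of the same vertex. The result is still causal and reaches $k$ terminals.

Designate the calls made by main copies as regular, and those made by spare copies as extra. A vertex has fewer than $\ell L$ spare copies. So Lemma~\ref{lem:stretch} applies with $\Lambda=8\alpha$ and $\Delta=8\alpha(J+1)\ell L$. By~\eqref{eq:params}, the number of rounds is at most
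\[
16\alpha(b+\ell L)+16\alpha(J+1)\ell L\log k=O(\log k)\cdot\OPT+O(\ell\,k^{1/\ell}\log^3k).\qedhere
\]
\end{proof}

\subsection{Removing the additive term}

When $b$ is small we can afford to enumerate whole subtrees, and spare copies are not needed.

\begin{claim}\label{cl:lp2}
In time $n^{O(b\log^2k)}$ we can find a fractional schedule in $G$ with parameters $(b,kb+1,\ell_0+1)$.
\end{claim}
\begin{proof}
Here let $L=\lceil\log k\rceil$. If the subtree of $T^*$ at $v\neq r$ has $s$ terminals, say that $v$ has \emph{class} $\lfloor\log_Ls\rfloor\in\{0,\dots,\ell_0\}$. A \emph{block} is a maximal connected set of vertices of $T^*-r$ that have the same class. Classes do not increase along a path from the root, so such a path meets at most $\ell_0+1$ blocks.

The leaves of a block of class $i$ have disjoint subtrees with at least $L^i$ terminals each, while the top of the block has fewer than $L^{i+1}$ terminals below it. So a block has fewer than $L$ leaves, and hence at most $Lb$ vertices.

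A \emph{candidate} is an arborescence in $G$ with at most $Lb$ vertices, together with times in $\{1,\dots,b\}$ that increase along its arcs. There are $n^{O(Lb)}$ candidates. Build a timed tree from a single root in $\ell_0+1$ steps. In each step, consider every node $p$ added in the previous step (in the first step, the root). Attach below $p$ a copy of every candidate whose top is an out-neighbor of $v(p)$ with time greater than $\tau(p)$. The resulting tree has $n^{O(Lb\ell_0)}$ nodes.

Use one variable per copy as the common weight of its nodes, so that (F5) holds with $H=\ell_0+1$. Conditions (F1)--(F4) are linear. The blocks of $T^*$, with the times $\tau^*$, give a $0/1$ solution for $N=kb+1$. Compute a feasible solution and delete the nodes of weight $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}(b)]
Run the algorithm of part (a) with $\ell=\ell_0$. Since $k^{1/\ell_0}\le\log^2k$, it uses $O(\log k)\cdot\OPT+O(\log^6k)$ rounds. This suffices if $\OPT\ge\log^5k$.

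In addition, for each guess $b<\min\{k,\log^5k\}$, apply Claim~\ref{cl:lp2}, then Lemma~\ref{lem:round}, then Lemma~\ref{lem:stretch} with all calls regular. For $b=\OPT$ this gives $16\alpha b=O(\log k)\cdot\OPT$ rounds. The expected running time is $n^{O(\log^7k)}$.
\end{proof}

\section{The undirected case}

This section proves Theorem~\ref{thm:undir}. It does not depend on Sections~\ref{sec:round} and~\ref{sec:dir}. We prove the following more detailed statement.

\begin{theorem}\label{thm:bicrit}
Let $G$ be undirected, let $1\le B,D\le 2n$ and $L\ge2$ be integers, and put $h=\lceil\log_Lk\rceil$. Suppose some tree rooted at $r$ contains $k$ terminals, has height at most $D$, and has at most $B$ children at each vertex. Then in deterministic polynomial time we can find
\begin{enumerate}[(a)]
\item a schedule that informs $k$ terminals in $D+h(8D+B+2L)$ rounds, and
\item a tree rooted at $r$ that contains $k$ terminals, with height at most $(8h+1)D$ and maximum degree at most $h(B+L+1)+2$.
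\end{enumerate}
\end{theorem}

\paragraph{Preliminaries} Delete all vertices at distance more than $D$ from $r$. For $a\ne r$, let $\cP_a$ be the set of paths from $r$ to $a$ with at most $D$ edges, oriented away from $r$. Consider the following constraints on nonnegative variables, with one variable $z_{uv}$ for each orientation of each edge.
\begin{align}
x_r=1,\qquad x_v&\le1 &&\text{for all }v,\label{lp:1}\\
\sum_{P\in\cP_a}f_P&=x_a &&\text{for all }a\ne r,\label{lp:2}\\
\sum_{P\in\cP_a:\ (u,v)\in P}f_P&\le z_{uv} &&\text{for all }a\ne r\text{ and all }(u,v),\label{lp:3}\\
\sum_vz_{uv}&\le Bx_u &&\text{for all }u,\label{lp:4}\\
\sum_{s\in S}x_s&\ge k.\label{lp:5}
\end{align}
The assumed tree gives a $0/1$ solution. To find a solution in polynomial time, replace the path variables of each $a$ by a flow through $D+1$ layered copies of $G$. Such a flow decomposes into walks with at most $D$ edges, and shortening walks to paths preserves~\eqref{lp:3}. We fix one solution for the whole algorithm.

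\begin{definition}
A \emph{roster} is a set $Z\subseteq V$ of \emph{leaders}, with $r\in Z$, together with pairwise disjoint sets $S(a)\subseteq S$ for $a\in Z$. Its \emph{value} is $\sum_{a\in Z}x_a|S(a)|$.
\end{definition}

\paragraph{Algorithm outline} The first roster has $Z_0=S\cup\{r\}$ and $S_0(a)=\{a\}\cap S$. By~\eqref{lp:5}, its value is at least $k$. Procedure \texttt{Merge} (Algorithm~\ref{alg:merge}) turns a roster into a coarser one. It packs small trees called cores, gathers the leaders outside the cores around well separated points, and links some of these points to the cores. The followers of unlinked points are discarded.

\begin{algorithm}[ht]
\caption{\texttt{Merge}}\label{alg:merge}
\Input{A roster with leaders $Z$.}
\Output{A new roster.}
\BlankLine
Declare $\{r\}$ a \emph{core}, and set $C\gets V\setminus\{r\}$.\;
\While{some $c\in C$ has at least $L$ leaders within distance $2D$ in $G[C]$}{
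Take a shortest path tree in $G[C]$ from $c$ to $L$ of them. Declare it a core and remove its vertices from $C$.\;
}
Set $A\gets V\setminus C$ and $I\gets\emptyset$.\;
\ForEach{$a\in Z\cap C$, in nonincreasing order of $x_a$}{
If $a$ is not yet a follower, add it to $I$. Its \emph{followers} are then all leaders within distance $2D$ of $a$ in $G[C]$, including $a$, that are not yet followers. Let $w(a)$ be the sum of $|S(u)|$ over these followers $u$.\;
}
Call $(a,v)\in I\times A$ \emph{admissible} if some path of at most $D$ edges joins $v$ to $a$ and lies in $C$ except for $v$. Fix one such path as its \emph{link}, and give the pair weight $\max\{x_a,x_v\}\cdot w(a)$.\;
Find a maximum weight set $M$ of admissible pairs that uses each $a\in I$ at most once and each $v\in A$ at most $B$ times. If $(a,v)\in M$, say $a$ is \emph{linked} to the core containing $v$.\;
\ForEach{core $K$}{
Its new leader is a vertex of largest $x$-value among the vertices of $K$ and the points linked to $K$. For the core $\{r\}$, choose $r$.\;
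The new leader \emph{absorbs} the old leaders in $K$ and the followers of the points linked to $K$. Its terminal set is the union of their sets.\;
}
\Return the new leaders and their terminal sets.\;
\end{algorithm}

The choice of $r$ is consistent with the rule for the other cores, by~\eqref{lp:1}. Distinct cores get distinct new leaders, and each old leader is absorbed at most once. So the output is a roster.

\subsubsection*{The main procedure}

Procedure \texttt{Undirected} (Algorithm~\ref{alg:undir}) merges $h$ times and then sends the message back down the resulting hierarchy.

\begin{algorithm}[ht]
\caption{\texttt{Undirected}}\label{alg:undir}
\Input{An undirected instance and integers $B,D,L$.}
\Output{A schedule informing $k$ terminals.}
\BlankLine
Solve \eqref{lp:1}--\eqref{lp:5} and form the roster $(Z_0,S_0)$.\;
For $i=1,\dots,h$, let $(Z_i,S_i)$ be the output of \texttt{Merge} on $(Z_{i-1},S_{i-1})$.\;
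Choose $a^*\in Z_h$ with $|S_h(a^*)|$ largest. Inform it along a shortest path from $r$, and set $Y_h\gets\{a^*\}$.\;
For $i=h,\dots,1$, let $Y_{i-1}$ be the set of leaders absorbed by $Y_i$, and inform it from $Y_i$ using Claim~\ref{cl:deliver}.\;
\end{algorithm}

\subsubsection*{Analysis}

Consider one call of \texttt{Merge}. Two points of $I$ are more than $2D$ apart in $G[C]$, since otherwise the later one would already have been a follower. Therefore
\begin{equation}\label{eq:sep}
\text{each $c\in C$ is within distance $D$ in $G[C]$ of at most one point of $I$.}
\end{equation}
In particular, the links of the pairs in $M$ are disjoint inside $C$.

\begin{claim}\label{cl:match}
The weight of $M$ is at least $\sum_{a\in I}x_aw(a)$.
\end{claim}
\begin{proof}
Let $a\in I$. Every path in $\cP_a$ starts in $A$ and ends in $C$. Let $\phi_{av}$ be the total flow on those paths of $\cP_a$ whose last vertex in $A$ is $v$. Then $\sum_v\phi_{av}=x_a$ by~\eqref{lp:2}, and $(a,v)$ is admissible whenever $\phi_{av}>0$.

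A path counted in $\phi_{av}$ leaves $v$ along some edge $(v,c)$, where $c$ is within distance $D$ of $a$ in $G[C]$. By~\eqref{eq:sep}, each such edge is used in this way by only one $a\in I$. Hence \eqref{lp:3} and \eqref{lp:4} give
\[
\sum_{a\in I}\phi_{av}\le\sum_cz_{vc}\le Bx_v .
\]

If $\phi_{av}>0$, then $x_a$ and $x_v$ are positive, and we set $q_{av}=\phi_{av}/\max\{x_a,x_v\}$. Otherwise set $q_{av}=0$. The bounds above show that $\sum_vq_{av}\le1$ for each $a$ and $\sum_aq_{av}\le B$ for each $v$. So $q$ is a fractional solution to the matching problem that defines $M$. Its weight is
\[
\sum_{a,v}q_{av}\max\{x_a,x_v\}\,w(a)=\sum_{a,v}\phi_{av}w(a)=\sum_{a\in I}x_aw(a).
\]
Degree-constrained bipartite matching polytopes are integral, so $M$ weighs at least this much.
\end{proof}

\begin{claim}\label{cl:value}
Procedure \texttt{Merge} does not decrease the value of the roster.
\end{claim}
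\begin{proof}
The new leader of a core $K$ has $x$-value at least $x_u$ for every $u\in K$. It also has $x$-value at least $\max\{x_a,x_v\}$ for every $(a,v)\in M$ with $v\in K$. So by Claim~\ref{cl:match}, the new value is at least
\[
\sum_{u\in Z\cap A}x_u|S(u)|+\sum_{(a,v)\in M}\max\{x_a,x_v\}\,w(a)\ \ge\ \sum_{u\in Z\cap A}x_u|S(u)|+\sum_{a\in I}x_aw(a).
\]
Every leader $u\in Z\cap C$ follows exactly one $a\in I$, and the scanning order ensures $x_a\ge x_u$. So the last sum is at least $\sum_{u\in Z\cap C}x_u|S(u)|$.
\end{proof}

\begin{claim}\label{cl:big}
Some $a\in Z_h$ has $|S_h(a)|\ge k$.
\end{claim}
\begin{proof}
Every core other than $\{r\}$ contains at least $L$ leaders, none of which is $r$. By induction, $|S_i(a)|\ge L^i$ for all $a\in Z_i\setminus\{r\}$. Since $L^h\ge k$, we are done if $Z_h\ne\{r\}$. If $Z_h=\{r\}$, the value of the last roster is $|S_h(r)|$, and this is at least $k$ by Claim~\ref{cl:value}.
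\end{proof}

\begin{claim}\label{cl:deliver}
Let $Y$ be any set of informed new leaders. The old leaders absorbed by $Y$ can be informed in $8D+B+2L$ rounds. The edges used form a subgraph of maximum degree at most $B+L+1$, in which each of these old leaders is within distance $8D$ of $Y$.
\end{claim}
\begin{proof}
We use only the cores whose new leader is in $Y$, and proceed in four steps.
\begin{enumerate}
\item Each leader of $Y$ that lies outside its core sends the message along its link to the core. These links are vertex-disjoint, so this takes at most $D$ rounds.
\item Each core is informed from one of its informed vertices. Rooted there, it has height at most $4D$ and at most $L+1$ leaves. The cores are disjoint, so by Lemma~\ref{lem:tree} this takes at most $4D+L$ rounds.
\item Each core vertex sends the message into its at most $B$ links, and the message travels to their ends. The links are disjoint inside $C$, so this takes at most $B+D$ rounds.
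\item Let $I'$ be the set of points linked to these cores. Take a shortest path forest of $G[C]$ with root set $I'$, and keep only the paths to followers of $I'$. It has height at most $2D$. The leaves of any one of its trees are leaders within distance $2D$ of that tree's root in $G[C]$. There are fewer than $L$ of them, because the while loop has stopped. By Lemma~\ref{lem:tree}, the forest is informed in at most $2D+L$ rounds.
\end{enumerate}
In the last step a follower may be informed from a point other than the one it follows, which does no harm.

The four steps contribute $D+4D+D+2D$ to the distance from $Y$. A vertex of $A$ has degree at most $L+1$ in its core and lies on at most $B$ links. A vertex of $C$ has degree at most $2$ on links and at most $L$ in the forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicrit}]
The set $Y_0$ contains $S_h(a^*)$, which has at least $k$ terminals by Claim~\ref{cl:big}. Reaching $a^*$ takes at most $D$ rounds, and Claim~\ref{cl:deliver} is applied $h$ times. This proves (a). For (b), take the union of the path to $a^*$ and the $h$ subgraphs from Claim~\ref{cl:deliver}. Return a shortest path tree in this union from $r$ to $S_h(a^*)$.
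\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undir}]
We run the algorithm for all polynomially many choices of $B,D,L\le2n$ and keep the best output.

For $k$-MTM, the choice $B=D=L=\OPT$ is valid by the properties of $T^*$. It gives at most $(11\lceil\log k/\log\OPT\rceil+1)\cdot\OPT$ rounds. Since $\OPT\ge\log k$, the ratio is $O(\log k/\log\log k)$.

If the minimum poise is $p^*$, the choice $B=D=L=p^*$ gives a tree of poise $O(\lceil\log k/\log p^*\rceil)\cdot p^*$. A tree of poise $p^*$ has at most $(p^*)^{p^*+1}$ vertices, so $\log p^*=\Omega(\log\log k)$.

If the minimum possible maximum degree is $B^*$, the choice $B=B^*$, $D=n$, $L=2$ gives maximum degree $O(\log k)\cdot B^*$.
\end{proof}

\end{document}
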